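\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}{Condition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\smin}{\sigma_{\min}}

\title{Spurious local minima of penalized M-estimators:\\ a barrier for all penalties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

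\begin{abstract}
In sparse PCA, sparse phase retrieval and symmetric mixtures, the usual guarantees for stationary points of penalized M-estimators hold only near the unknown parameter. We show that a better penalty does not remove this restriction. For PCA on the unit sphere with $n$ observations in dimension $p$, \emph{every} penalty leaves, with high probability, a local minimizer nearly orthogonal to the truth once $p/n$ is large. This holds for every sparsity level and every continuous parametrization, and the order $n\asymp p$ is sharp. The same barrier holds, up to logarithms, for every smooth loss in every Gaussian index model without linear signal, provided that the fit of the estimator to pure noise is nondegenerate. Among such estimators we obtain a dichotomy: a high-dimensional single-index model admits one whose local minimizers are all consistent if and only if a linear statistic is informative.
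\end{abstract}

\noindent\textbf{Keywords:} benign landscape, local minima, mixture of regressions, phase retrieval, single-index model, sparse PCA.

\section{Introduction}

\subsection{Background and motivation}

A descent algorithm applied to a nonconvex objective can in general promise no more than a local minimizer. One therefore looks for estimators with a \emph{benign landscape}, that is, estimators all of whose local minimizers are accurate. Elsener and van de Geer \cite{EvdG} prove sharp oracle inequalities for all stationary points of norm-penalized M-estimators on a set where the risk is strongly convex. For sparse PCA this set is a ball around the unknown parameter, so another method must first locate the ball. They also single out mixtures of regressions \cite{SBG}, where the risk has several stationary points, as a harder case. This raises the question whether a well chosen penalty can make localization unnecessary in high dimensions.

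Consider observations from $N(0,I+\omega\beta^0\beta^{0T})$, where $\omega>0$ is fixed and $\beta^0\in\R^p$ is a unit vector with $s$ nonzero entries. With $\hat\Sigma=n^{-1}\sum_iX_iX_i^T$, penalized PCA minimizes
\begin{equation}\label{eq:pca}
-\beta^T\hat\Sigma\beta+\Omega(\beta)\qquad\text{over the unit sphere } S^{p-1}.
\end{equation}
For $\Omega=0$ the landscape is benign when $n$ is a large multiple of $p$. Under a sparsity constraint the global minimizer is consistent when $n\gg s\log p$ \cite{CMW}, and polynomial-time methods succeed when $n\gg s^2\log p$ \cite{WLL}. One would hope for a penalty that gives a benign landscape at one of these sample sizes.

The $\ell_1$-penalty with its usual tuning fails for a simple reason: its kink turns coordinate vectors outside the support into local minimizers. There are, however, many ways to avoid a kink. One can smooth the penalty, couple the coordinates, or write $\beta$ as a function of a larger set of parameters. We prove that none of these works. A local minimizer will be called \emph{spurious} if it is nearly orthogonal to $\beta^0$. Our results are as follows.
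\begin{enumerate}
\item For every lower semicontinuous penalty and every continuous parametrization of the sphere, \eqref{eq:pca} has a spurious local minimizer with probability at least $1-C(n/p)^c$ (Theorem \ref{thm:pca}). A benign landscape thus needs $n\gtrsim p$, even for $s=1$.
\item The barrier extends to every smooth loss and every Gaussian index model in which the conditional mean of the index given the response is zero (Theorem \ref{thm:main}). Here we assume that the estimator does not degenerate when it is fitted to pure noise.
\item Among such estimators, and for $p\gg n\log^4n$, a single-index model admits a benign landscape if and only if this conditional mean is not zero (Theorem \ref{thm:dich}). In that case a convex method already succeeds.
\end{enumerate}

An arbitrary penalty gives no usable optimality conditions, and we never locate the minimizer. We show that the objective has a well inside a thin slab around the hyperplane orthogonal to $\beta^0$. The argument compares minimum values for designs that have the same distribution. The penalty cancels in each comparison.

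\subsection{Related literature}

High-dimensional guarantees for stationary points were obtained in \cite{LW,MBM,EvdG}. They are global in examples such as corrected linear regression and binary classification, where the response is correlated with the index. For phase retrieval, benign landscapes are known when $n$ is at least of order $p$ \cite{SQW,CHLW}. Methods that exploit sparsity in phase retrieval and PCA typically have a separate initialization stage \cite{CLM,WLL}.

Lower bounds for whole classes of penalties are known in linear regression. Zhang, Wainwright and Jordan \cite{ZWJ} construct an ill-conditioned design on which coordinate-separable penalties have bad local minima. Celentano and Montanari \cite{CM} bound the error of convex penalties. Our design is Gaussian and well conditioned, and the penalty need not be separable or convex. The lower bounds of \cite{CMWu} cover sparse PCA and sparse phase retrieval, but concern a bounded number of iterations of first-order methods.

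Closest in subject is the work of Ben Arous, Wein and Zadik \cite{BWZ}. They find free energy wells for sparse PCA in the conjecturally hard regime, for one objective on binary vectors of fixed sparsity. Our wells exist for all penalties and also where the problem is computationally easy. When $n$ is proportional to $p$, the Kac--Rice formula gives detailed information on local minima for smooth losses with a ridge penalty or a spherical constraint \cite{MS,MBB}. In particular, \cite{MBB} studies when local minima become unstable towards the signal. These calculations concern expected numbers of minima, which do not by themselves establish existence.

Two ideas in our proof come from the theory of disordered systems. Deleting the signal direction from the design is a form of the cavity method. Studying near-minimizers through a small Gaussian rotation of the disorder is an idea developed by Chatterjee \cite{Cha}.

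\subsection{Organization of the paper}

Section \ref{s:main} states the conditions and the general theorem. Section \ref{s:app} treats sparse PCA, phase retrieval, mixtures and single-index models. Section \ref{s:disc} discusses the scope of the results. All proofs are in the appendices.

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms, and $\smin(M)=\min_{|x|=1}|Mx|$. The Gaussian width of a set $T$ is $w(T)=\E\sup_{x\in T}\langle x,G\rangle$, with $G$ standard Gaussian.

\section{Existence of spurious local minimizers}\label{s:main}

\subsection{Conditions on the model and the loss}

Given a unit vector $\beta^0$, we observe independent pairs $(X_i,Y_i)$, $i\le n$, with
\begin{equation}\label{eq:model}
X_i=W_i+g_i\beta^0,\qquad W_i\sim N(0,I-\beta^0\beta^{0T}).
\end{equation}
The pairs $(g_i,Y_i)$ are independent copies of $(g_1,Y_1)$, and are independent of $\beta^0$ and the $W_i$. We assume $\E\exp(g_1^2/b^2)\le2$ for some $b\ge1$. For $g_1\sim N(0,1)$ this is the Gaussian single-index model. For $g_1\sim N(0,1+\omega)$ and constant $Y_1$ it is the spiked covariance model.

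Fix a function $k\ge1$ such that
\[
\E\big[\exp(g_1^2/k(Y_1)^2)\mid Y_1\big]\le2 .
\]
By Jensen's inequality one can take $k(Y_1)^2=b^2\max\{1,\log_2\E[\exp(g_1^2/b^2)\mid Y_1]\}$. Then $k(Y_1)$ is sub-Gaussian by Markov's inequality. This is the choice made in Section \ref{s:app}.

To prevent the penalty from encoding $\beta^0$, we draw $\beta^0$ from any distribution on the sphere with
\begin{equation}\label{eq:iso}
\E\,\beta^0\beta^{0T}=I/p .
\end{equation}
An example is a fixed $s$-sparse unit vector whose coordinates are randomly permuted and given random signs.

\begin{condition}[No linear signal]\label{c:model}
$\E[g_1\mid Y_1]=0$ almost surely.
\end{condition}

This holds whenever $\beta^0$ and $-\beta^0$ give the same distribution. For single-index models it says that the generative exponent of \cite{DPLB} is at least two.

The parameter $\theta$ ranges over a compact metric space $\Theta$. It determines a matrix $B(\theta)\in\R^{p\times m}$, continuous in $\theta$, with $\|B(\theta)\|_F\le1$. The empirical risk is
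\[
R_n(\theta)=\frac1n\sum_{i=1}^n\rho\big(\theta,Y_i,B(\theta)^TX_i\big).
\]
The basic case is $\Theta=S^{p-1}$, $m=1$ and $B(\beta)=\beta$. The general form allows several linear predictors, nuisance parameters and redundant parametrizations.

\begin{condition}[Smooth loss]\label{c:loss}
The loss $\rho(\theta,y,z)$ and its gradient $\dot\rho$ in $z$ are measurable, and are continuous in $(\theta,z)$. The map $z\mapsto\dot\rho(\theta,y,z)$ is $L(y)$-Lipschitz.
\end{condition}

\subsection{Conditions on the regularization term}

A \emph{penalty} is any nonrandom lower semicontinuous function $\Omega:\Theta\to(-\infty,\infty]$ that is finite somewhere. It may depend on $n$, $p$, the model and the distribution of $\beta^0$. Infinite values express constraints, and points with infinite penalty are disregarded throughout.

For a design $M\in\R^{n\times p}$ with rows $M_i^T$, put
\[
F_M(\theta)=\sum_{i=1}^n\rho\big(\theta,Y_i,B(\theta)^TM_i\big)+n\Omega(\theta).
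\]
Thus $F_X=n(R_n+\Omega)$ for the observed design $X$. Let $A_M(\theta)$ be the $n\times m$ matrix whose rows are the scores $\dot\rho(\theta,Y_i,B(\theta)^TM_i)$. With $D=\operatorname{diag}(k(Y_1),\dots,k(Y_n))$, define the size of a fit by
\[
S_M(\theta)=\|DA_M(\theta)\|_F+\|MB(\theta)\|_F .
\]

\begin{definition}
For $R\ge1$, a point $\theta$ is \emph{$R$-regular} for $M$ if
\[
S_M(\theta)\le R\sqrt n,\qquad \smin(A_M(\theta))\ge\sqrt n/R,\qquad \smin(B(\theta))\ge1/R .
\]
\end{definition}

Let $X^0$ be a standard Gaussian $n\times p$ matrix independent of the responses. Minimizing $F_{X^0}$ amounts to fitting pure noise.

\begin{condition}[Nondegenerate fit to noise]\label{c:noise}
With probability at least $1-\delta$, the following hold:
\begin{enumerate}
\item[(i)] $k(Y_i)\le\kappa$ and $L(Y_i)\le\kappa^2$ for all $i\le n$;
\item[(ii)] every $\theta$ with $F_{X^0}(\theta)\le\min F_{X^0}+\log p$ is $R$-regular for $X^0$.
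\end{enumerate}
\end{condition}

In the basic case, part (ii) says that the estimator does not overfit pure noise: its fitted values and scores are bounded in mean square, and its scores are not all close to zero. Lemma \ref{lem:verify} verifies the condition for every penalty under a side constraint of the kind used in \cite{LW,EvdG}.

\subsection{Main result}

\begin{theorem}\label{thm:main}
Assume \eqref{eq:model}, \eqref{eq:iso} and Conditions \ref{c:model}--\ref{c:noise}. Suppose that $\log p\le n$ and $q:=p/(\kappa^8n)\ge1$. There are constants $c,C>0$, depending only on $R$, such that with probability at least $1-2\delta-Cq^{-c}$ the function $R_n+\Omega$ has a local minimizer $\tilde\theta$ with
\[
|B(\tilde\theta)^T\beta^0|<\sqrt{\frac{\log q}{n}}\qquad\text{and}\qquad\smin(B(\tilde\theta))\ge\frac1R .
\]
Moreover, on every continuous path from $\tilde\theta$ to a point $\theta$ with $|B(\theta)^T\beta^0|\ge\sqrt{\log q/n}$, the objective somewhere exceeds its value at $\tilde\theta$ by at least $c\log q/(\kappa^4n)$.
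\end{theorem}

\begin{remark}\label{r:fixed}
By averaging, for each $s$ there is a fixed $s$-sparse $\beta^0$ for which the same probability bound holds. If the estimator is invariant under permutations and sign changes of the coordinates, the bound holds for \emph{every} unit vector $\beta^0$. Indeed, the uniform distribution on the orbit of any unit vector satisfies \eqref{eq:iso}. The same applies to Theorem \ref{thm:pca} below.
\end{remark}

\begin{remark}
Local minimizers satisfy all necessary optimality conditions. The theorem therefore also excludes consistency statements about all first-order or all second-order stationary points.
\end{remark}

\section{Applications to specific estimation problems}\label{s:app}

\subsection{Sparse PCA}

For PCA, Condition \ref{c:noise} can be dropped. This takes an additional argument, since a weak penalty lets the fitted variance grow up to order $p/n$.

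\begin{theorem}\label{thm:pca}
Let $X_i\sim N(0,I+\omega\beta^0\beta^{0T})$ with $\beta^0$ as in \eqref{eq:iso}, and let $\log p\le n\le p$. Let $\beta:\Theta\to S^{p-1}$ be any continuous map and $\Omega$ any penalty. With probability at least $1-C(n/p)^c$, the function
\[
\theta\mapsto-\beta(\theta)^T\hat\Sigma\beta(\theta)+\Omega(\theta)
\]
has a local minimizer $\tilde\theta$ with $|\beta(\tilde\theta)^T\beta^0|<n^{-1/2}(n/p)^{3/8}$. The constants $c,C>0$ depend only on $\omega$.
\end{theorem}

The order of the threshold is sharp. For $\Omega=0$, the local minimizers of \eqref{eq:pca} are the leading eigenvectors of $\hat\Sigma$, and these are close to $\pm\beta^0$ when $n/p$ is large. Up to a constant factor, no penalty produces a benign landscape earlier than the zero penalty.

The next example shows that the normalization of $\beta$, and the lower bounds in Condition \ref{c:noise}, cannot simply be omitted. It uses a penalty that is homogeneous of degree two, as in \cite{MRD}.

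\begin{proposition}\label{prop:origin}
In the same model, let $\beta^0$ be $s$-sparse, $p\ge2$ and $s\log p\le n$. Put $\tau=C_\omega\sqrt{s\log p/n}$ with $C_\omega$ large enough. With probability at least $1-2/p$, every local minimizer $\tilde\beta$ of
\[
-\beta^T\hat\Sigma\beta+(1+\omega-\tau)|\beta|^2\qquad\text{on }\{\beta:|\beta|\le1,\ \|\beta\|_1\le\sqrt s\,|\beta|\}
\]
is nonzero and satisfies $\sin^2\angle(\tilde\beta,\beta^0)\le2\tau/\omega$.
\end{proposition}

For small $\tau$ the fit of this estimator to pure noise is the origin. On the actual data the origin remains a stationary point. A descent direction from it must already be close to $\pm\beta^0$, so the initialization problem is still present.

\subsection{Phase retrieval and symmetric mixtures}

In the rest of this section we work in the basic case. The model is fixed, $n\to\infty$ and $\log p=o(n)$.

\begin{lemma}\label{lem:verify}
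Let $\rho(y,z)$ be a fixed loss that satisfies Condition \ref{c:loss}, with $L(Y_1)$ and $\dot\rho(Y_1,0)$ sub-exponential. Suppose that $\E\dot\rho(Y_1,G)^2>0$ for an independent $G\sim N(0,1)$. Let $T=\{\Omega<\infty\}$. If $\rho\ge0$ and $\E\rho(Y_1,G)<\infty$, one may instead take
\[
T=\{\Omega\le\min\Omega+\E\rho(Y_1,G)+2\}.
\]
If $w(T)^2=o(n/\log^3n)$, then Condition \ref{c:noise} holds with $R$ fixed, $\kappa=O(\sqrt{\log n})$ and $\delta\to0$. If $k$ and $L$ are bounded, then $w(T)^2=o(n)$ suffices and $\kappa$ is constant.
\end{lemma}

The set $\{\|\beta\|_1\le Q\}$ has width at most $Q\sqrt{2\log(2p)}$. Theorem \ref{thm:main} and Lemma \ref{lem:verify} therefore give the following.

\begin{corollary}\label{cor:examples}
Assume \eqref{eq:iso} and Condition \ref{c:model}, and let the loss be as in Lemma \ref{lem:verify}. Take any penalty that includes a side constraint $\|\beta\|_1\le Q$ with $Q^2\log p=o(n/\log^3n)$. If $p/(n\log^4n)\to\infty$, then with probability tending to one $R_n+\Omega$ has a local minimizer $\tilde\beta$ with $|\tilde\beta^T\beta^0|\le\sqrt{\log p/n}$. For bounded $k$ and $L$, both powers of $\log n$ can be deleted.
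\end{corollary}

The corollary covers the following problems, in which $e_i$ is standard Gaussian noise and the signs are independent and uniform.
\begin{enumerate}
\item Phase retrieval, $Y_i=|X_i^T\beta^0|+\sigma e_i$, for instance with the loss $(\sqrt{1+z^2}-\sqrt{1+y^2})^2$.
\item The mixture of two regressions $Y_i=\pm X_i^T\beta^0+\sigma e_i$, with the negative log-likelihood $(y^2+z^2)/(2\sigma^2)-\log\cosh(yz/\sigma^2)$.
\item The Gaussian mixture with $g_i=\pm\mu+e_i$ and no response, with the negative log-likelihood $-\log\cosh(\mu z)$. Here $k$ and $L$ are bounded.
\end{enumerate}

\subsection{Single-index models}

Call a sequence of estimators \emph{admissible} if it satisfies Conditions \ref{c:loss} and \ref{c:noise} with $R$ fixed, $\kappa=O(\sqrt{\log n})$ and $\delta\to0$. Both the loss and the penalty may change with $n$.

\begin{theorem}\label{thm:dich}
Let $g_1\sim N(0,1)$, $s\log p=o(n)$ and $p/(n\log^4n)\to\infty$.
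\begin{enumerate}
\item[(i)] Suppose that $\E[g_1\mid Y_1]=0$ almost surely. For every admissible sequence there are $s$-sparse unit vectors $\beta^0$ such that, with probability tending to one, some local minimizer satisfies $|\tilde\beta^T\beta^0|\le\sqrt{\log p/n}$.
\item[(ii)] Otherwise, there is an admissible sequence such that for all $s$-sparse unit vectors $\beta^0$, with probability tending to one, every local minimizer satisfies $\min_\pm|\tilde\beta\pm\beta^0|\le C\sqrt{s\log p/n}$. Here $C$ depends only on the model.
\end{enumerate}
\end{theorem}

The estimator in (ii) reduces to a thresholded linear statistic, an idea due to Plan, Vershynin and Yudovina \cite{PVY}. The new direction is (i). It shows that nonconvex losses and penalties do not enlarge the class of models that admit an admissible estimator with a benign landscape.

\section{Discussion}\label{s:disc}

Without linear signal, sparsity lowers the sample size needed for estimation and for efficient computation. For the estimators considered here, it does not lower the sample size needed for a benign landscape. Localization, as assumed in \cite{EvdG}, thus cannot be traded for a better regularizer.

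The theorems assert that spurious minimizers exist. They do not say that a given algorithm converges to one. They do not apply to penalties built from a pilot estimate, or to local search with discrete jumps such as that of \cite{LSTZ}. Outside PCA, we leave open the case of estimators that interpolate pure noise. We also do not determine the constant in the threshold $n\asymp p$. It is natural to ask whether it equals the spectral threshold $n\omega^2=p$.

\appendix

\section{Two lemmas on near-minimizers}\label{a:lemmas}

Write $v=\beta^0$. Let $W$ have rows $W_i^T$, let $g=(g_1,\dots,g_n)^T$, and let $\gamma$ be an independent standard Gaussian vector in $\R^n$. We compare the designs
\[
W,\qquad X=W+gv^T,\qquad X^0=W+\gamma v^T .
\]
The matrix $X^0$ is standard Gaussian and is independent of $v$ and the responses.

In this appendix we condition on the responses, and assume Conditions \ref{c:model} and \ref{c:loss}, the bounds in Condition \ref{c:noise}(i), and $p\ge n$. Put $\cF=\sigma(v,W)$. We abbreviate $A=A_W(\theta)$, $B=B(\theta)$ and $B_\perp=(I-vv^T)B$. Minimizers exist by compactness and lower semicontinuity, and are chosen measurably. A requirement on a minimizer over an empty set counts as satisfied.

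Gaussian concentration and Markov's inequality give
\begin{equation}\label{eq:norms}
\PP(|\gamma|>2\sqrt n)\le e^{-n/2},\qquad \PP(|g|>2\kappa\sqrt n)\le2^ne^{-4n}\le e^{-n}.
\end{equation}
For designs $M,M'$ and $H=(M'-M)B$, Condition \ref{c:loss} gives, at each $\theta$,
\begin{gather}
|F_{M'}-F_M-\langle A_M,H\rangle|\le\tfrac12\kappa^2\|H\|_F^2,\label{eq:taylor}\\
\|A_{M'}-A_M\|_F\le\kappa^2\|H\|_F,\qquad |S_{M'}-S_M|\le2\kappa^3\|H\|_F.\label{eq:size}
\end{gather}
We also use Talagrand's comparison inequality \cite[Theorems 8.5.5 and 8.6.1]{Ver}. Let $T$ be a bounded subset of a Euclidean space, and let $(V_x)_{x\in T}$ be a continuous process with $\|V_x-V_{x'}\|_{\psi_2}\le K|x-x'|$. Then, with probability at least $1-2e^{-u^2}$,
\begin{equation}\label{eq:tal}
\sup_{x,x'\in T}|V_x-V_{x'}|\le CK\big(w(T)+u\operatorname{diam}T\big).
\end{equation}

For $t>0$ and $\alpha\ge\sqrt n$, define
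\begin{gather*}
\cS=\{\theta:|B^Tv|\le t\},\qquad\cS_\alpha=\{\theta\in\cS:S_W(\theta)\le\alpha\},\\
f_\alpha=\min_{\cS_{3\alpha}}F_W,\qquad e_\alpha(\theta)=F_W(\theta)-f_\alpha .
\end{gather*}
The excess $e_\alpha$ is nonnegative on $\cS_\alpha$. The first lemma shows that correlation with $v$ forces a large excess. Let $\Phi$ be the standard normal distribution function.

\begin{lemma}\label{lem:A}
Let $p^{-1/2}\le t\le1/(4\kappa^3)$. Put
\[
\pi_0=\frac{21}{t\sqrt p}+e^{-n/2},\qquad d=t\alpha+4\kappa^2t^2n .
\]
There is an event $\cE$ of probability at least $1-\pi_0$ on which $|\gamma|\le2\sqrt n$ and
\begin{equation}\label{eq:A1}
f_\alpha\le F_{X^0}(\theta)+t\alpha+2\kappa^2t^2n\qquad\text{for all $\theta\in\Theta$ with $S_{X^0}(\theta)\le2\alpha$.}
\end{equation}
Moreover, for $\Lambda>0$, with probability at least $1-\pi_0/\Phi(-\Lambda)$,
\begin{equation}\label{eq:A2}
e_\alpha(\theta)\ge\Lambda|AB^Tv|-d\qquad\text{for all }\theta\in\cS_\alpha .
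\end{equation}
\end{lemma}

\begin{proof}
Let $\theta_*$ minimize $F_{X^0}$ subject to $S_{X^0}\le2\alpha$. Put $B_*=B(\theta_*)$ and $A_*=A_{X^0}(\theta_*)$. These are functions of $X^0$, which is independent of $v$. Since $\gamma=X^0v$ and $\E\|X^0\|^2\le5p$, isotropy \eqref{eq:iso} gives
\[
\E|B_*^Tv|^2\le\frac1p,\qquad \E|A_*^T\gamma|^2=\frac1p\,\E\|A_*^TX^0\|_F^2\le20\alpha^2 .
\]
With $K=t\sqrt p\ge1$, let $\cE$ be the event that
\[
|B_*^Tv|\le\sqrt{K/p},\qquad|A_*^T\gamma|\le\sqrt K\,\alpha,\qquad|\gamma|\le2\sqrt n .
\]
Markov's inequality and \eqref{eq:norms} give $\PP(\cE^c)\le\pi_0$.

On $\cE$, every $\theta\in\cS$ has $\|(X^0-W)B\|_F\le2t\sqrt n$. So in passing between $W$ and $X^0$, its size changes by at most $4\kappa^3t\sqrt n\le\alpha$, and the remainder in \eqref{eq:taylor} is at most $2\kappa^2t^2n$. In particular $\theta_*\in\cS_{3\alpha}$, and
\[
f_\alpha\le F_W(\theta_*)\le F_{X^0}(\theta_*)+|A_*^T\gamma|\,|B_*^Tv|+2\kappa^2t^2n .
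\]
The product is at most $t\alpha$, which proves \eqref{eq:A1}.

On $\cE$ we can apply \eqref{eq:A1} to any $\theta\in\cS_\alpha$. Expanding around $W$ yields
\begin{equation}\label{eq:A3}
e_\alpha(\theta)\ge-\gamma^TAB^Tv-d\qquad\text{for all }\theta\in\cS_\alpha .
\end{equation}
Now fix $(v,W)$ for which \eqref{eq:A2} fails, and a point $\theta$ at which it fails. With conditional probability at least $\Phi(-\Lambda)$ we have $-\gamma^TAB^Tv\ge\Lambda|AB^Tv|$, and then \eqref{eq:A3} fails. Hence $\PP(\cE^c\mid\cF)\ge\Phi(-\Lambda)$ whenever \eqref{eq:A2} fails. Taking expectations finishes the proof.
\end{proof}

Restoring the signal changes the objective by $g^TAB^Tv$ to first order. The second lemma bounds this term uniformly. Points of small excess gain little more than a single fixed point would, however large $\Theta$ is.

\begin{lemma}\label{lem:B}
Let $1\le u\le\sqrt n$ and $0<\phi\le1/(12\kappa^4)$. For a universal constant $C$, with probability at least $1-Ce^{-u^2/2}$,
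\[
|B_\perp A^Tg|\le C\Big(\frac{e_\alpha(\theta)}{\phi}+u\alpha+\phi\kappa^4\alpha^2\Big)\qquad\text{for all }\theta\in\cS_\alpha .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: rotating the design.} Given $v$, let $W'$ be an independent copy of $W$. Put $E=(I-\phi^2D^2)^{1/2}$ and
\[
\bar W=EW+\phi DW',\qquad W''=\phi DW-EW'.
\]
Given $v$, the pair $(\bar W,W'')$ has the same law as $(W,W')$, and $W=E\bar W+\phi DW''$.

Suppose that $S_W(\theta)\le2\alpha$ and $\|W'B\|_F\le4\sqrt n$. Since $0\preceq I-E\preceq\phi^2D^2$, the matrix
\[
H=(\bar W-W)B=\phi DW'B-(I-E)WB
\]
satisfies $\|H\|_F\le4\phi\kappa\sqrt n+2\phi^2\kappa^2\alpha\le6\phi\kappa\alpha$. Also,
\[
|\langle A,(I-E)WB\rangle|\le\phi^2\kappa\|DA\|_F\|WB\|_F\le\phi^2\kappa\alpha^2 .
\]
Using \eqref{eq:taylor}, \eqref{eq:size} and $W'v=0$, we obtain
\begin{equation}\label{eq:rot}
F_{\bar W}(\theta)\le F_W(\theta)+\phi\langle DAB_\perp^T,W'\rangle+19\phi^2\kappa^4\alpha^2,\qquad S_{\bar W}(\theta)\le S_W(\theta)+\alpha .
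\end{equation}
The same implication holds with $(W,W',\bar W)$ replaced by $(\bar W,W'',W)$.

\emph{Step 2: rotating back.} Let $\bar\theta$ minimize $F_{\bar W}$ over $\{\theta\in\cS:S_{\bar W}(\theta)\le2\alpha\}$. Put $\bar A=A_{\bar W}(\bar\theta)$ and $\bar B=B(\bar\theta)$. Given $v$, these are independent of $W''$. Therefore the event
\[
\cE'=\big\{\langle D\bar A\bar B_\perp^T,W''\rangle\le2u\alpha,\ \ \|W''\bar B\|_F\le4\sqrt n\big\}
\]
fails with probability at most $e^{-u^2/2}+e^{-9n/2}\le2e^{-u^2/2}$. On $\cE'$, the reversed form of \eqref{eq:rot} gives $\bar\theta\in\cS_{3\alpha}$ and
\[
f_\alpha\le F_W(\bar\theta)\le F_{\bar W}(\bar\theta)+2\phi u\alpha+19\phi^2\kappa^4\alpha^2 .
\]
If $\theta\in\cS_\alpha$ and $\|W'B\|_F\le4\sqrt n$, then $S_{\bar W}(\theta)\le2\alpha$ and so $F_{\bar W}(\bar\theta)\le F_{\bar W}(\theta)$. Define
\[
r(\theta)=\frac{e_\alpha(\theta)}\phi+2u\alpha+38\phi\kappa^4\alpha^2,\qquad\Gamma(\theta)=\frac{DAB_\perp^T}{r(\theta)} .
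\]
Combining the last two inequalities with \eqref{eq:rot} shows that, on $\cE'$,
\begin{equation}\label{eq:key}
-\langle\Gamma(\theta),W'\rangle\le1\qquad\text{for all $\theta\in\cS_\alpha$ with $\|W'B\|_F\le4\sqrt n$.}
\end{equation}
The matrices $\Gamma(\theta)$ are determined by $\cF$. They satisfy $\Gamma(\theta)v=0$ and $\|\Gamma(\theta)\|_F\le1/(2u)$.

\emph{Step 3: a finite family of small width.} Fix $(v,W)$ with $\PP(\cE'^c\mid\cF)\le1/4$. By Markov's inequality this excludes a set of probability at most $8e^{-u^2/2}$. Consider the seminorm $N(x)=\sup_{\theta\in\cS_\alpha}|\Gamma(\theta)^Tx|$ on $\R^n$. We may assume that it is not identically zero. Modulo its kernel, the set $\{N=1\}$ has a $1/4$-net in the norm $N$ with at most $9^n$ points. For each net point $x$, choose $\theta$ with $|\Gamma(\theta)^Tx|\ge3/4$. The resulting set $\cN\subset\cS_\alpha$ satisfies
\begin{equation}\label{eq:net}
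N(x)\le2\max_{\theta\in\cN}|\Gamma(\theta)^Tx|\qquad\text{for all }x\in\R^n .
\end{equation}
The conditional probability that $\|W'B\|_F>4\sqrt n$ for some $\theta\in\cN$ is at most $9^ne^{-9n/2}\le1/4$. Let $T=\{0\}\cup\{\Gamma(\theta):\theta\in\cN\}$. By \eqref{eq:key}, the variable $\max_{\Gamma\in T}\langle\Gamma,-W'\rangle$ is at most $1$ with conditional probability at least $1/2$. Since $\Gamma v=0$, its law is unchanged if $-W'$ is replaced by a standard Gaussian matrix. Its standard deviation is at most $1/2$ by the Gaussian Poincar\'e inequality. Hence $w(T)\le3/2$. Also $\operatorname{diam}T\le1/u$.

\emph{Step 4: restoring the signal.} The vector $\xi=D^{-1}g$ is independent of $\cF$. Its coordinates are independent, have $\psi_2$-norm at most one, and are centered by Condition \ref{c:model}. For a matrix $M$ with columns $M_j$ it follows that
\[
\big\||M^T\xi|^2\big\|_{\psi_1}\le\sum_j\|M_j^T\xi\|_{\psi_2}^2\le C\|M\|_F^2 .
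\]
Thus $\Gamma\mapsto|\Gamma^T\xi|$ has sub-Gaussian increments in the Frobenius metric. By \eqref{eq:tal} and \eqref{eq:net}, $N(\xi)\le C$ with conditional probability at least $1-2e^{-u^2}$. Since $\Gamma(\theta)^T\xi=B_\perp A^Tg/r(\theta)$, this is the claim.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

We may assume that $q$ exceeds a constant depending on $R$. Let $\cG$ be the event in Condition \ref{c:noise}, and condition on responses that satisfy part (i). For a small constant $a=a(R)>0$, set
\[
\Lambda=\tfrac14\sqrt{\log q},\quad u=a\Lambda,\quad\varepsilon=\frac{u^2}{\kappa^4},\quad\alpha=2R\sqrt n,\quad t=\frac{8R\varepsilon}{\Lambda\sqrt n},\quad\phi=\frac{u}{\kappa^4\alpha}.
\]
Then $\Lambda\le\sqrt n/4$, and
\[
t\sqrt p=8Rau\sqrt q,\qquad t\alpha=16R^2\varepsilon/\Lambda,\qquad\kappa^4t^2n=64R^2a^2\varepsilon .
\]
Taking first $a$ small and then $q$ large, we ensure the hypotheses of both lemmas, together with
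\[
t\le\min\Big\{\frac1{4R\kappa^3},\sqrt{\frac{\log q}n}\Big\},\qquad t\sqrt p\ge q^{1/8},\qquad d\le\varepsilon,\qquad2\varepsilon\le\log p .
\]
Since $\Phi(-\Lambda)\ge ce^{-\Lambda^2}=cq^{-1/16}$ and $e^{-n}\le1/q$, the exceptional events in both lemmas and in \eqref{eq:norms} have probability at most $Cq^{-c}$. Define
\[
f=\min_{\cS}F_W,\qquad\cK=\{\theta\in\cS:F_W(\theta)\le f+\varepsilon\}.
\]

\emph{Step 1: the points of $\cK$ are regular.} Call $\theta$ \emph{good} if $S_W(\theta)\le\alpha$, $\smin(A)\ge\sqrt n/(2R)$ and $\smin(B)\ge1/R$. On $\cE\cap\cG$, apply \eqref{eq:A1} to a minimizer of $F_{X^0}$. This gives
\[
f\le f_\alpha\le\min F_{X^0}+t\alpha+2\kappa^2t^2n<\infty .
\]
If in addition $\theta\in\cK$ and $\gamma^TAB^Tv\le0$, then \eqref{eq:taylor} gives
\[
F_{X^0}(\theta)\le\min F_{X^0}+\varepsilon+d\le\min F_{X^0}+\log p .
\]
So $\theta$ is $R$-regular for $X^0$. By \eqref{eq:size} and $t\le1/(4R\kappa^3)$, it is good.

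For a fixed $\theta$, the event $\gamma^TAB^Tv\le0$ has probability at least $1/2$ given $\cF$. Hence, if $f=\infty$ or if $\cK$ contains a point that is not good, then $\PP((\cE\cap\cG)^c\mid\cF)\ge1/2$. Outside an event of probability $2\PP(\cE^c)+2\PP(\cG^c)$, the set $\cK$ is therefore nonempty and compact, and all its points are good. In that case $\cK\subset\cS_\alpha$ and $e_\alpha\le\varepsilon$ on $\cK$. From now on we work outside all the exceptional events.

\emph{Step 2: $\cK$ avoids the boundary of the slab.} If $\theta\in\cK$ had $|B^Tv|=t$, then \eqref{eq:A2} would give
\[
\varepsilon\ge e_\alpha(\theta)\ge\frac{\Lambda t\sqrt n}{2R}-d\ge3\varepsilon,
\]
which is impossible.

\emph{Step 3: the signal has little effect on $\cK$.} We have $\varepsilon/\phi=\phi\kappa^4\alpha^2=u\alpha$, and $\smin(B_\perp)\ge1/R-t\ge1/(2R)$ on $\cK$. Lemma \ref{lem:B} thus gives $|A^Tg|\le CRu\alpha$ on $\cK$. Let $\Delta(\theta)$ be the summed loss for the design $X$ minus the summed loss for $W$. Then $F_X=F_W+\Delta$, and $\Delta$ is continuous on $\Theta$. By \eqref{eq:taylor} and \eqref{eq:norms}, on $\cK$,
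\[
|\Delta|\le t|A^Tg|+2\kappa^4t^2n\le(CR^3a+128R^2a^2)\,\varepsilon\le\varepsilon/4,
\]
where $C$ is universal and $a$ is small enough.

\emph{Step 4: the local minimizer.} Let $\tilde\theta$ minimize $F_X$ on $\cK$. Then $F_X(\tilde\theta)\le f+\varepsilon/4$. The open set
\[
U=\{\theta:|B^Tv|<t,\ |\Delta(\theta)|<\varepsilon/2\}
\]
contains $\cK$. For $\theta\in U\setminus\cK$ we have
\[
F_X(\theta)>f+\varepsilon/2\ge F_X(\tilde\theta)+\varepsilon/4 .
\]
So $\tilde\theta$ minimizes $F_X$ on $U$ and is a local minimizer. It is good and has $|B(\tilde\theta)^Tv|<t$. Since $\cK$ is closed and $U$ is open, every continuous path from $\tilde\theta$ that leaves $\cK$ meets $U\setminus\cK$. There $R_n+\Omega$ is larger by at least $\varepsilon/(4n)=a^2\log q/(64\kappa^4n)$.

Finally, average over the responses. If they violate Condition \ref{c:noise}(i), then $\cG^c$ has conditional probability one. The total failure probability is thus at most $2\delta+Cq^{-c}$. \qed

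\section{Proofs of the results in Section \ref{s:app}}

\subsection{Proof of Theorem \ref{thm:pca}}

Here $\rho(z)=-z^2$ and $B=\beta=\beta(\theta)$. We may take $k=\kappa=\sqrt{3(1+\omega)}$. Then
\[
A=-2W\beta,\qquad S_M(\theta)=(2\kappa+1)|M\beta| .
\]
Constants may depend on $\omega$. Put $q=p/n$, which we may assume to be large. Then $n\ge\log q$ is large too. Set
\[
t=q^{1/8}/\sqrt p,\qquad\Lambda=\tfrac14\sqrt{\log q},\qquad u=a\Lambda,
\]
with $a$ a small constant. Note that $t\sqrt n=q^{-3/8}$.

Call $\theta$ a \emph{boundary point} if $|\beta^Tv|=t$. We show that no boundary point minimizes $F_X$ on $\cS$. A minimizer on $\cS$ is then the required local minimizer. Each of the events used below fails with probability at most $Cq^{-c}$. There are $O(\log q)$ of them, so a union bound suffices. The first two are $|g|\le2\kappa\sqrt n$ and $\|W\|\le3\sqrt p$.

\emph{Step 1: reduction to dyadic sizes.} Let $\theta_1$ be a fixed minimizer of $\Omega$. By \eqref{eq:iso}, $\theta_1\in\cS$ with probability at least $1-q^{-1/4}$. Also $|X\beta(\theta_1)|>\sqrt n/2$ with probability at least $1-e^{-cn}$. A boundary point with $|W\beta|<\sqrt n/3$ has $|X\beta|\le|W\beta|+t|g|<\sqrt n/2$, so it is strictly worse than $\theta_1$.

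Every other boundary point satisfies $\alpha/2<S_W(\theta)\le\alpha$ for one of $O(\log q)$ values $\alpha=2^j\sqrt n$, $j\ge1$. Fix such an $\alpha$. These points have $|A|\ge\alpha/(3\kappa)$. Since $4\kappa^4t^2n\le t\alpha$ for large $q$, Lemma \ref{lem:A} shows that they satisfy
\begin{equation}\label{eq:excess}
e_\alpha(\theta)\ge\frac{\Lambda t\alpha}{3\kappa}-2t\alpha\ge\frac{\Lambda t\alpha}{4\kappa}.
\end{equation}
We claim that, with probability at least $1-Cq^{-c}$,
\begin{equation}\label{eq:field}
t|A^Tg|\le\tfrac12e_\alpha(\theta)+C_1ut\alpha\qquad\text{for all }\theta\in\cS_\alpha,
\end{equation}
where $C_1$ does not depend on $a$.

Assume this for the moment. Let $\theta_\circ\in\cS_{3\alpha}$ attain $f_\alpha$. It is determined by $\cF$, so $|A_W(\theta_\circ)^Tg|\le3u\alpha$ with probability at least $1-2e^{-u^2/2}$. By \eqref{eq:taylor}, $F_X(\theta_\circ)\le f_\alpha+4ut\alpha$. For the boundary points under consideration, \eqref{eq:taylor}, \eqref{eq:excess} and \eqref{eq:field} give
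\[
F_X(\theta)\ge f_\alpha+\frac{\Lambda t\alpha}{8\kappa}-(C_1+1)ut\alpha>F_X(\theta_\circ)
\]
when $a$ is small. It remains to prove \eqref{eq:field}.

\emph{Step 2: the case $\alpha\le q^{1/4}\sqrt n$.} Apply Lemma \ref{lem:B} with $\phi=1/\alpha$. Since $|B_\perp|\ge1/2$ on $\cS$, we get $t|A^Tg|\le Ct\alpha(e_\alpha(\theta)+u)$. As $t\alpha\le q^{-1/8}$, this proves \eqref{eq:field}.

\emph{Step 3: the case $\alpha>q^{1/4}\sqrt n$.} The direction $\zeta=g/|g|$ is uniform on $S^{n-1}$ and independent of $\cF$. For a small universal constant $c_0$, put
\[
\eta=c_0q^{-1/2},\qquad W_\eta=(I+\eta\zeta\zeta^T)^{1/2}W .
\]
Then $F_{W_\eta}(\theta)=F_W(\theta)-\eta(\zeta^TW\beta)^2$ and $S_W\le S_{W_\eta}\le2S_W$. Let $\theta_\dagger$ minimize $F_{W_\eta}$ over $\{\theta\in\cS:S_{W_\eta}(\theta)\le2\alpha\}$, and put $z=W_\eta\beta(\theta_\dagger)$. The vector $z$ is a function of $(v,W_\eta)$. It satisfies $|z|\le\alpha$ and $|\zeta^TW\beta(\theta_\dagger)|\le|\zeta^Tz|$. Every $\theta\in\cS_\alpha$ is feasible in this problem, and $\theta_\dagger\in\cS_{3\alpha}$. Comparing their values gives
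\begin{equation}\label{eq:tilt}
(\zeta^TW\beta)^2\le e_\alpha(\theta)/\eta+(\zeta^Tz)^2\qquad\text{for all }\theta\in\cS_\alpha .
\end{equation}

To bound $\zeta^Tz$, we show that $W_\eta$ carries little information about $\zeta$. Given $(v,\zeta)$, and in an orthonormal basis of $v^\perp$, the matrix $W_\eta$ has $p-1$ independent $N(0,I+\eta\zeta\zeta^T)$ columns. By Bayes' formula, the law of $\zeta$ given $(v,W_\eta)$ has density proportional to $\exp(\zeta^TJ\zeta/2)$ on the sphere, where
\[
J=\frac{\eta}{1+\eta}\big(W_\eta W_\eta^T-(p-1)I\big).
\]
With probability at least $1-2e^{-n/2}$, all singular values of $W$ lie within $2\sqrt n$ of $\sqrt{p-1}$. In that case $\|J\|\le\eta(C\sqrt{np}+\eta p)\le n/8$, by the choice of $c_0$.

The sphere $S^{n-1}$ has Ricci curvature $n-2$, and the spherical Hessian of $\zeta^TJ\zeta/2$ has norm at most $2\|J\|$. So when $\|J\|\le n/8$, the conditional law has Bakry--\'Emery curvature at least $n-2-n/4\ge n/2$. Under a curvature bound $\varrho>0$, a $1$-Lipschitz function deviates from its mean by more than $r$ with probability at most $2e^{-\varrho r^2/2}$ \cite[Sections 5.4 and 5.7]{BGL}. The conditional mean of $\zeta^Tz$ is zero by symmetry. Hence $|\zeta^Tz|\le2u\alpha/\sqrt n$ with probability at least $1-2e^{-u^2}-2e^{-n/2}$.

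Now \eqref{eq:tilt} yields, for all $\theta\in\cS_\alpha$,
\[
t|A^Tg|=2t|g|\,|\zeta^TW\beta|\le4\kappa t\sqrt{ne_\alpha(\theta)/\eta}+8\kappa ut\alpha\le\frac{e_\alpha(\theta)}2+\frac{8\kappa^2t^2n}{\eta}+8\kappa ut\alpha .
\]
Finally, $t^2n/\eta=tq^{1/8}\sqrt n/c_0\le t\alpha$ for large $q$. This proves \eqref{eq:field}. \qed

\subsection{Proof of Proposition \ref{prop:origin}}

Let $\Sigma=I+\omega\beta^0\beta^{0T}$ and $T_0=\{x\in S^{p-1}:\|x\|_1\le\sqrt s\}$. For a standard Gaussian $n\times p$ matrix $G$, the matrix deviation inequality \cite[Section 9.1]{Ver} states that
\[
\sup_{x\in T}\big||Gx|-\sqrt n|x|\big|\le C\Big(w(T)+u\sup_{x\in T}|x|\Big)
\]
with probability at least $1-2e^{-u^2}$. Take $T=\Sigma^{1/2}T_0$, whose width is at most $\sqrt{2(1+\omega)s\log(2p)}$, and $u=\sqrt{\log p}$. This gives $|x^T(\hat\Sigma-\Sigma)x|\le\tau/2$ on $T_0$.

For $x\in T_0$ and $0\le r\le1$, the objective at $rx$ is therefore $r^2h(x)$, where
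\[
\big|h(x)-\omega\sin^2\angle(x,\beta^0)+\tau\big|\le\tau/2 .
\]
Since $h(\beta^0)<0$, the origin is not a local minimizer. A local minimizer $rx$ with $r>0$ has $h(x)\le0$, because otherwise decreasing $r$ would lower the objective. Hence $\omega\sin^2\angle(x,\beta^0)\le3\tau/2$. \qed

\subsection{Proof of Lemma \ref{lem:verify}}

Part (i) of Condition \ref{c:noise} follows from the tails of $k(Y_1)$ and $L(Y_1)$ and a union bound. Let $\beta_1$ minimize $\Omega$. For the second choice of $T$, every $\beta$ with $F_{X^0}(\beta)\le\min F_{X^0}+\log p$ satisfies
\[
\Omega(\beta)\le\Omega(\beta_1)+\frac1n\sum_i\rho(Y_i,\beta_1^TX_i^0)+1 .
\]
By the law of large numbers, all such $\beta$ lie in $T$ with probability tending to one. For the first choice of $T$ this is automatic. So it suffices to show that all points of $T$ are regular.

At the fixed point $\beta_1$, the law of large numbers shows that $|A_{X^0}|/\sqrt n$ and $S_{X^0}/\sqrt n$ converge in probability to finite positive limits. Given responses satisfying (i), each of $|A_{X^0}(\beta)|$ and $S_{X^0}(\beta)$ has the form $h(X^0\beta)$, where $h$ is $2\kappa^3$-Lipschitz.

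To bound the increments we use an observation of Schechtman \cite{Sch}. For unit vectors $\beta,\beta'$, the Gaussian vectors $V_\pm=X^0(\beta\pm\beta')/2$ are independent. Given $V_+$, the difference $h(V_++V_-)-h(V_+-V_-)$ is an odd Lipschitz function of $V_-$. It therefore has mean zero and $\psi_2$-norm at most $C\kappa^3|\beta-\beta'|$. By \eqref{eq:tal} with $u=n^{1/4}$, with probability tending to one,
\[
\sup_{\beta\in T}|h(X^0\beta)-h(X^0\beta_1)|\le C\kappa^3\big(w(T)+n^{1/4}\big)=o(\sqrt n).
\]
This proves part (ii). \qed

\subsection{Proof of Theorem \ref{thm:dich}}

Part (i) follows from Theorem \ref{thm:main} and Remark \ref{r:fixed}.

For (ii), let $\chi(Y_1)\in\{-1,1\}$ be the sign of $\E[g_1\mid Y_1]$, with value $1$ at zero. Then $\mu:=\E\chi(Y_1)g_1>0$. Take $\rho(y,z)=-\chi(y)z$ and $\Omega=\lambda\|\cdot\|_1$, where $\lambda=C_0\sqrt{\log p/n}$. The objective is
\[
-\hat w^T\beta+\lambda\|\beta\|_1,\qquad\hat w=\frac1n\sum_i\chi(Y_i)X_i .
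\]
The coordinates of the summands are sub-Gaussian, and $\E\hat w=\mu\beta^0$. For large $C_0$ we thus have $\|\hat w-\mu\beta^0\|_\infty\le\lambda/2$ with probability tending to one. Let $\hat b$ be the soft thresholding of $\hat w$ at level $\lambda$. Then $|\hat b-\mu\beta^0|\le\frac32\lambda\sqrt s=o(1)$, and in particular $\hat b\ne0$. It suffices to show that every local minimizer equals $\pm\hat b/|\hat b|$.

A local minimizer $\beta$ on the sphere satisfies $\hat w-\lambda z=\nu\beta$ for some $z\in\partial\|\beta\|_1$ and $\nu\in\R$. If $\nu\ge0$, this says that $\hat b=\nu\beta$, and we are done. Let $\nu<0$. If $\beta$ had at least two nonzero coordinates, we could choose a unit vector $x\perp\beta$ supported within the support of $\beta$. For small $\varphi\ne0$, the objective at $\beta\cos\varphi+x\sin\varphi$ would equal $-\nu\cos\varphi$, which is below its value $-\nu$ at $\beta$. So $\beta$ has a single nonzero coordinate. All other coordinates of $\hat w$ are at most $\lambda$ in absolute value, and again $\beta=\pm\hat b/|\hat b|$.

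It remains to check admissibility. For the design $X^0$, with probability tending to one, $\|\hat w\|_\infty\le\lambda/2$ and every column of $X^0$ has norm at most $2\sqrt n$. Comparison with a coordinate vector shows that $F_{X^0}(\beta)\le\min F_{X^0}+\log p$ implies $\|\beta\|_1\le3+2\log p/(n\lambda)\le4$ for large $n$. Hence $|X^0\beta|\le8\sqrt n$. Moreover $|A_{X^0}|=\sqrt n$, $L=0$, and $|DA_{X^0}|^2/n\to\E k(Y_1)^2<\infty$ in probability. So Condition \ref{c:noise} holds with $R$ fixed, $\kappa=O(\sqrt{\log n})$ and $\delta\to0$. \qed

\begin{thebibliography}{99}\small

\bibitem{BGL} D. Bakry, I. Gentil and M. Ledoux. \emph{Analysis and Geometry of Markov Diffusion Operators}. Springer, 2014.

\bibitem{BWZ} G. Ben Arous, A. S. Wein and I. Zadik. Free energy wells and overlap gap property in sparse PCA. \emph{COLT}, 2020. arXiv:2006.10689.

\bibitem{CHLW} J.-F. Cai, M. Huang, D. Li and Y. Wang. The global landscape of phase retrieval I: perturbed amplitude models. arXiv:2112.07993, 2021.

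\bibitem{CLM} T. T. Cai, X. Li and Z. Ma. Optimal rates of convergence for noisy sparse phase retrieval via thresholded Wirtinger flow. \emph{Ann. Statist.} 44, 2016.

\bibitem{CMW} T. T. Cai, Z. Ma and Y. Wu. Sparse PCA: optimal rates and adaptive estimation. \emph{Ann. Statist.} 41, 2013.

\bibitem{CM} M. Celentano and A. Montanari. Fundamental barriers to high-dimensional regression with convex penalties. \emph{Ann. Statist.} 50, 2022.

\bibitem{CMWu} M. Celentano, A. Montanari and Y. Wu. The estimation error of general first order methods. \emph{COLT}, 2020.

\bibitem{Cha} S. Chatterjee. \emph{Superconcentration and Related Topics}. Springer, 2014.

\bibitem{DPLB} A. Damian, L. Pillaud-Vivien, J. D. Lee and J. Bruna. Computational-statistical gaps in Gaussian single-index models. \emph{COLT}, 2024.

\bibitem{EvdG} A. Elsener and S. van de Geer. Sharp oracle inequalities for stationary points of nonconvex penalized M-estimators. \emph{IEEE Trans. Inform. Theory} 65, 2019.

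\bibitem{LW} P.-L. Loh and M. J. Wainwright. Regularized M-estimators with nonconvexity: statistical and algorithmic theory for local optima. \emph{J. Mach. Learn. Res.} 16, 2015.

\bibitem{LSTZ} M. Lovig, C. Sheehan, K. Tsirkas and I. Zadik. Almost-optimal local-search methods for sparse tensor PCA. arXiv:2506.09959, 2025.

\bibitem{MBB} A. Maillard, T. Bonnaire and G. Biroli. Topological exploration of high-dimensional empirical risk landscapes: general approach, and applications to phase retrieval. arXiv:2602.17779, 2026.

\bibitem{MRD} A. D. McRae, J. Romberg and M. A. Davenport. Optimal convex lifted sparse phase retrieval and PCA with an atomic matrix norm regularizer. arXiv:2111.04652, 2021.

\bibitem{MBM} S. Mei, Y. Bai and A. Montanari. The landscape of empirical risk for nonconvex losses. \emph{Ann. Statist.} 46, 2018.

\bibitem{MS} A. Montanari and B. Saeed. Topological trivialization in non-convex empirical risk minimization. arXiv:2602.14969, 2026.

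\bibitem{PVY} Y. Plan, R. Vershynin and E. Yudovina. High-dimensional estimation with geometric constraints. \emph{Inf. Inference} 6, 2017.

\bibitem{Sch} G. Schechtman. Two observations regarding embedding subsets of Euclidean spaces in normed spaces. \emph{Adv. Math.} 200, 2006.

\bibitem{SBG} N. St\"adler, P. B\"uhlmann and S. van de Geer. $\ell_1$-penalization for mixture regression models. \emph{TEST} 19, 2010.

\bibitem{SQW} J. Sun, Q. Qu and J. Wright. A geometric analysis of phase retrieval. \emph{Found. Comput. Math.} 18, 2018.

\bibitem{Ver} R. Vershynin. \emph{High-Dimensional Probability}, first edition. Cambridge University Press, 2018.

\bibitem{WLL} Z. Wang, H. Lu and H. Liu. Nonconvex statistical optimization: minimax-optimal sparse PCA in polynomial time. arXiv:1408.5352, 2014.

\bibitem{ZWJ} Y. Zhang, M. J. Wainwright and M. I. Jordan. Optimal prediction for sparse linear models? Lower bounds for coordinate-separable M-estimators. \emph{Electron. J. Stat.} 11, 2017.

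\end{thebibliography}
\end{document}
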